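\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\F{\mathbb{F}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\indic{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\bff{\mathbf{f}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}

\title{Sharp bounds for multiple coverings of the integers}
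\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider finite collections of arithmetic progressions in which no modulus is used more than $s$ times. Let $M_\Z(s)$ be the largest $M$ for which such a collection can cover every integer $M$ times, and let $M'_\Z(s)$ be the largest number of covers of $\Z$ into which such a collection can be partitioned. We prove that
\begin{align*}
 M_\Z(s)&=e^\gamma s\bigl(\log s+(2\log 2)\log\log s+O(1)\bigr),\\
 M'_\Z(s)&=e^\gamma s\bigl(\log s+\log\log s+O(\log\log\log\log s)\bigr),
\end{align*}
and that the last error term cannot be replaced by $O(1)$. The first formula sharpens a theorem of Balister and Walker Mackay, who had $o(\log\log s)$ in place of $O(1)$. The second answers a question of theirs. Both extend to rings of $S$-integers in global fields.
\end{abstract}

\section{Introduction}

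Erd\H os~\cite{erdos} initiated the study of \emph{covering systems}, finite families of arithmetic progressions with union~$\Z$, and asked whether the moduli of such a system can be distinct and all arbitrarily large. Hough~\cite{Hough} proved that they cannot, and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST} gave a simpler proof by what is now called the distortion method. Recently Balister and Walker Mackay~\cite{BW} studied a quantitative form of the problem: if every modulus may be used $s$ times, how many times over can the integers be covered? Here we determine the answer to within~$O(s)$.

As in~\cite{BW}, we work in the ring $\cO$ of $S$-integers of a global field, where $S$ is a finite set of primes, and cover by cosets of non-zero ideals. We write $\alpha_\cO$ for the residue at $1$ of the zeta function of~$\cO$, and $\gamma$ for the Euler--Mascheroni constant. A reader who takes $\cO=\Z$ and $\alpha_\cO=1$ throughout will miss none of the ideas.

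\begin{definition}[Multiplicity, $M$-cover]
 The \emph{multiplicity} of a finite multiset $\cA$ of cosets is the largest number of its members that are cosets of one ideal. We call $\cA$ an \emph{$M$-cover} if each element of $\cO$ lies in at least $M$ of its members. A $1$-cover is simply called a \emph{cover}, and an $M$-cover is \emph{partitionable} if it can be split into $M$ covers.
\end{definition}

\begin{definition}[$M_\cO(s)$, $M'_\cO(s)$]
 We write $M_\cO(s)$ for the supremum of those $M$ for which $\cO$ has an $M$-cover of multiplicity at most~$s$, and $M'_\cO(s)$ for the same supremum over partitionable $M$-covers.
\end{definition}

The main theorem of~\cite{BW} states that
\[
 M_\cO(s)=e^\gamma\alpha_\cO s\bigl(\log s+(2\log2+o(1))\log\log s\bigr).
\]
Our first result is the following.

\begin{theorem}\label{thm:main}
 Let\/ $\cO$ be the ring of\/ $S$-integers of a global field. Then, as $s\to\infty$,
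 \[
  M_\cO(s)=e^\gamma\alpha_\cO s\bigl(\log s+(2\log 2)\log\log s+O_\cO(1)\bigr).
 \]
\end{theorem}

For $M'_\cO(s)$, Balister and Walker Mackay showed that the coefficient of $\log\log s$ lies between $1$ and $2\log2$, and left its value as an open question. We show that it is~$1$, and also that a further unbounded term is present.

\begin{theorem}\label{thm:part}
 Let\/ $\cO$ be as above and put\/ $\Lambda(s):=\log\log\log\log s$. There is a constant $c_\cO>0$ such that, for all sufficiently large~$s$,
 \[
  c_\cO\sqrt{\Lambda(s)}\le \frac{M'_\cO(s)}{e^\gamma\alpha_\cO s}-\log s-\log\log s\le \Lambda(s)+O_\cO(1).
 \]
\end{theorem}

In particular, the nearly optimal $M$-covers constructed in~\cite{BW} are not partitionable, as was suspected there.

Our lower bounds build on the two constructions of~\cite{BW}. In the randomised one, residues modulo a large prime are handed out to cosets independently at random. We hand them out by a random linear map to~$\F_2^k$ instead. This spreads them exactly evenly as soon as there are just enough cosets through a point, and it is the source of the gain in both theorems.

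For the upper bound in Theorem~\ref{thm:main}, the distortion method leaves us to bound the mean of $C\cdot\indic(C>t)$, where $C$ counts the cosets through a random point. It was shown in~\cite{BW}, and independently by Dai, Li, Li and Yi~\cite{DLLY}, that the mean of a convex function of $C$ is largest when all the cosets share a point. However, our function has a jump at~$t$, and convexity does not prevent the distribution of $C$ from piling up just above it. The main work is to exclude this. The estimate we need resembles Talagrand's convolution conjecture~\cite{Tal}, which was proved in Gaussian space by Eldan and Lee~\cite{EL} and Lehec~\cite{Lehec}, and on the discrete cube by Lu, Guo and Fang~\cite{LGF} following Chen~\cite{Chen}. We do not use these theorems, as $C$ need not be the output of a noise operator, but we borrow from~\cite{EL} the idea of perturbing a size-biased point in an adapted direction. To find such a direction, we show that in a nearly extremal system the residues of a typical coset can be predicted one at a time. The predictor reweights cosets according to its past mistakes, in the manner of multiplicative weights algorithms~\cite{LW}.

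The upper bound in Theorem~\ref{thm:part} has a different proof, which treats each cover separately. We reveal the residues of a random point in an order that depends on the cover, always choosing a prime that divides the moduli of a substantial mass of cosets. (Procedures of this type are standard for Boolean functions; see e.g.~\cite{DSTW}.) Very few primes get revealed, which leaves almost no opportunity for mass to accumulate on a large prime. We then finish with the Lov\'asz Local Lemma, which Hough~\cite{Hough} also applied to covering systems.

Two questions remain. We do not know whether the $O(1)$ term in Theorem~\ref{thm:main} tends to a limit when $\cO=\Z$, and we have not closed the gap between $\sqrt{\Lambda(s)}$ and $\Lambda(s)$ in Theorem~\ref{thm:part}.

\section{Some number theoretic and probabilistic background}

Implied constants may depend on $\cO$, and $s$ is always sufficiently large. We set
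\[
 \kappa:=e^\gamma\alpha_\cO,\qquad L:=\log s,\qquad \lambda:=\log\log s,
\]
and write $[n]:=\{1,\dots,n\}$. The norm of an ideal $I$ is $N(I):=|\cO/I|$. List the non-zero primes of $\cO$ as $P_1,P_2,\dots$ so that the norms $p_i:=N(P_i)$ are non-decreasing, let $\pi(y):=|\{i:p_i\le y\}|$, and put
\[
 R_j:=\prod_{i\le j}\Bigl(1-\frac1{p_i}\Bigr)^{-1},\qquad R(y):=R_{\pi(y)}.
\]
Apart from unique factorisation of ideals and the Chinese Remainder Theorem, we need only the following forms of the theorems of Chebyshev and Mertens; see \cite{Landau,Rosen99,Rosen02} and \cite[Section~2]{BW}.

\begin{theorem}
 We have $\pi(y)=\Theta(y/\log y)$ as $y\to\infty$, and $R_j=\kappa\log p_j+O(1)$.
\end{theorem}

Consequently $p_j=\Theta(j\log j)$, $R(y)=\kappa\log y+O(1)$, and $\sum_{p_i\le y}1/p_i$ differs from $\log\log y$ by a constant plus $O(1/\log y)$. In particular,
\begin{equation}\label{e:window}
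 \sum_{s<p_j\le se^u}\frac1{p_j}=\frac{u+O(1)}{L}\qquad\text{for }0\le u\le10\lambda.
\end{equation}
Splitting into dyadic ranges gives, for each fixed $a\ge0$,
\begin{equation}\label{e:dyadic}
 \sum_{p_j>y}\frac{R_j^a}{p_j^2}=O\Bigl(\frac{(\log y)^{a-1}}{y}\Bigr)
 \qquad\text{and}\qquad
 \sum_{p_j\le y}\frac1{\sqrt{p_j}}=O\Bigl(\frac{\sqrt y}{\log y}\Bigr).
\end{equation}

We also use the Chernoff bound (see \cite[Theorem~4.4]{BW} for this form), the local limit theorem for Bernoulli sums (see~\cite{Pitman}), and the Local Lemma~\cite{ErLo} together with its standard bound on the conditional distribution (see~\cite{HSS}).

\begin{theorem}\label{thm:chernoff}
 If\/ $Y$ is a sum of independent random variables with values in $[0,b]$, then $\Prob(Y\le(1-\eps)\E Y)\le\exp(-\eps^2\E Y/2b)$ for $0<\eps<1$.
\end{theorem}

\begin{theorem}\label{thm:llt}
 If\/ $Y$ is a sum of independent Bernoulli random variables, with mean $m$ and variance $\sigma^2>0$, then
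 $\Prob(Y=y)=(2\pi\sigma^2)^{-1/2}e^{-(y-m)^2/2\sigma^2}+O(\sigma^{-2})$ for all $y\in\Z$, with an absolute implied constant.
\end{theorem}

\begin{theorem}\label{thm:lll}
 Let $E_1,\dots,E_n$ be events determined by finitely many independent random variables. For any event $E$ determined by these variables, let\/ $\Gamma(E)$ be the set of\/ $a\in[n]$ such that $E$ and $E_a$ depend on a common variable. Suppose that $z_1,\dots,z_n\in[0,1)$ satisfy $\Prob(E_a)\le z_a\prod_{b\in\Gamma(E_a)}(1-z_b)$ for all~$a$. Then with positive probability no $E_a$ occurs, and for every $E$,
 \[
  \Prob(E\mid\text{no $E_a$ occurs})\le\Prob(E)\prod_{b\in\Gamma(E)}(1-z_b)^{-1}.
 \]
\end{theorem}

\section{Discrete covers}

Our constructions take place in the discrete model of~\cite{BW}. Let $\cT:=T_1\times\dots\times T_J$, where $|T_i|=p_i-1$ and $J$ is as large as we need, and write $\cT_{[j]}:=T_1\times\dots\times T_j$. A \emph{hyperplane} $H$ is specified by a set $F(H)\subseteq[J]$ of \emph{fixed coordinates} and a value $h_i\in T_i$ for each $i\in F(H)$, and it consists of the points of $\cT$ that take these values. The multiplicity of a multiset of hyperplanes is the largest number of them with the same set of fixed coordinates. Covers, $M$-covers and partitionable $M$-covers of $\cT$ are defined as for~$\cO$.

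The next two lemmas are Lemma~3.3 and (essentially) Corollary~3.5 of~\cite{BW}. We recall their proofs because we need slightly more than is stated there.

\begin{lemma}\label{lem:discrete}
 If\/ $\cT$ has an $M$-cover of multiplicity at most $s$, then $M_\cO(s)\ge M$. If this $M$-cover is partitionable, then $M'_\cO(s)\ge M$.
\end{lemma}
\begin{proof}
Choose $\varpi_i\in P_i\setminus P_i^2$, regard $T_i$ as a set of representatives of the non-zero classes modulo~$P_i$, and let $n:=MJp_{J+1}$. Replace each hyperplane $H$ by the cosets
\[
 \bigcap_{i\in F(H)}\bigl(h_i\varpi_i^{g_i-1}+P_i^{g_i}\bigr),\qquad g\in[n]^{F(H)}.
\]
This does not increase the multiplicity. If $x\notin\bigcup_{i\le J}P_i^n$, then the first non-zero digits of $x$ in the bases $\varpi_i$ form a point of~$\cT$, and $x$ lies in one of the above cosets whenever this point lies in~$H$. Now take a bijection $f\colon[M]\times[J]\times\cO/P_{J+1}\to[n]$ and add the cosets $a\cap P_i^{f(m,i,a)}$. Their moduli are distinct and have not been used already. For each fixed $m$ they cover $\bigcup_{i\le J}P_i^n$, and both statements follow.
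\end{proof}

\begin{lemma}\label{lem:pack}
 There is a constant $K$ with the following property. Let $0\le j\le j'\le J$ and $t\in\N$, and let $\cH$ be a collection of hyperplanes with no fixed coordinates in $(j,j']$ and with multiplicity at most $tR_{j'}/R_j-Kj'$. Then, by fixing further coordinates in $(j,j']$, we can partition each member of\/ $\cH$ into hyperplanes so that the resulting collection has multiplicity at most~$t$.
\end{lemma}
\begin{proof}
Put $t_j:=t$ and $t_i:=t_{i-1}+\lfloor t_{i-1}/|T_i|\rfloor$ for $i>j$. Suppose a collection has multiplicity at most $t_i$ and never fixes coordinate~$i$. For each set of fixed coordinates, leave up to $t_{i-1}$ hyperplanes alone and cut each of the others into $|T_i|$ pieces by fixing coordinate~$i$. The multiplicity is now at most~$t_{i-1}$. We do this for $i=j',\dots,j+1$ in turn. Since $t_i\ge t_{i-1}R_i/R_{i-1}-1$, we have $t_{j'}\ge tR_{j'}/R_j-\sum_{i\le j'}R_{j'}/R_i$. The last sum is $O(j')$, as its terms are all $O(\log 2j')$, and are $O(1)$ for $i\ge\sqrt{j'}$.
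\end{proof}

We now give our replacement for the random cuboids of \cite[Section~4]{BW}.

\begin{definition}[$\cH(j,\ell,k)$]
 Let $j<\ell\le J$ and $k\ge1$. Partition $T_\ell$ as evenly as possible into sets $T_\ell^{(\phi)}$ indexed by $\phi\in\F_2^k$. Choose $U\in\cT_{[j]}$ and $\phi_1,\dots,\phi_j\in\F_2^k$ uniformly and independently at random. For each $F\subseteq[j]$ and each $b\in T_\ell^{(\phi)}$, where $\phi=\sum_{i\in F}\phi_i$, the collection $\cH(j,\ell,k)$ contains the hyperplane given by $x_\ell=b$ and $x_i=U_i$ for $i\in F$.
\end{definition}

The multiplicity of $\cH(j,\ell,k)$ is at most $p_\ell2^{-k}+1$. For $x\in\cT_{[j]}$, let $Y(x):=|\{i:x_i=U_i\}|$. Put $\xi(x):=2^{Y(x)-k}$ if $\{\phi_i:x_i=U_i\}$ spans $\F_2^k$, and $\xi(x):=0$ otherwise. Finally, let $Y'_j$ be a sum of independent Bernoulli random variables with means $2/p_1,\dots,2/p_j$.

\begin{lemma}\label{lem:linear}
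 Each point of\/ $\cT$ extending $x$ is covered at least $\xi(x)$ times by $\cH(j,\ell,k)$. Moreover, for $y\ge k$,
 \[
  \Prob\bigl(Y(x)=y,\ \xi(x)>0\bigr)\ge(1-2^{k-y})\,2^{-y}R_j\,\Prob(Y'_j=y).
 \]
\end{lemma}
\begin{proof}
If $Y(x)$ vectors span $\F_2^k$, then each element of $\F_2^k$ occurs exactly $2^{Y(x)-k}$ times among their subset sums. This gives the first statement. A union bound over non-zero linear functionals shows that $y$ random vectors fail to span with probability at most~$2^{k-y}$. Finally, the identities $\frac1{p-1}=\frac p{p-1}\cdot\frac12\cdot\frac2p$ and $\frac{p-2}{p-1}=\frac p{p-1}(1-\frac2p)$ show that $\Prob(Y(x)=y)=2^{-y}R_j\Prob(Y'_j=y)$.
\end{proof}

\section{The lower bounds}

The parameters $J_0,J_1,J_2$ in this section are local to the proofs in which they appear.

\begin{lemma}\label{lem:lower}
 $M_\cO(s)\ge\kappa s(L+2\lambda\log2)-O(s)$.
\end{lemma}
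\begin{proof}
Let $n:=\lfloor10\lambda\rfloor$, so that $2^n\le L^7$, and put
\[
 s':=s-n,\qquad J_1:=\pi(s/L^8),\qquad J_2:=\pi(s),\qquad J:=\pi(2^ns).
\]
Applying Lemma~\ref{lem:pack} to copies of the trivial hyperplane $\cT$ gives $sR_{J_2}-O(J_2)=\kappa sL-O(s)$ covers, of total multiplicity at most~$s$, that fix only coordinates in~$[J_2]$.

For $J_2<\ell\le J$, let $K_\ell$ be the set of $k\in[n]$ such that the $k$th binary digit of $s'/p_\ell\in(0,1)$ is~$1$. Add independent collections $\cH(J_1,\ell,k)$ for all such $\ell$ and all $k\in K_\ell$. The multiplicity is still at most~$s$, because $\sum_{k\in K_\ell}(p_\ell2^{-k}+1)\le s'+n$.

Fix $x\in\cT_{[J_1]}$, and let $\Xi(x)$ be the sum of $\xi(x)\indic(Y(x)\le n)$ over these collections. By Lemma~\ref{lem:linear},
\[
 \E\,\Xi(x)\ge R_{J_1}\sum_{y=1}^n\Prob(Y'_{J_1}=y)\,\sigma(y),
 \qquad\text{where}\quad
 \sigma(y):=\sum_\ell\sum_{k\in K_\ell,\,k\le y}(2^{-k}-2^{-y}).
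\]
Consider an $\ell$ with $\rho:=2^ys'/p_\ell\ge1$. Every $k\in K_\ell$ satisfies $2^{-k}\le s'/p_\ell$, so the inner sum has at most $1+\log_2\rho$ terms. Its terms $2^{-k}$ add up to at least $s'/p_\ell-2^{-y}$. Hence it is at least
\[
 2^{-y}(\rho-2-\log_2\rho)\ge2^{-y}(\rho-3\sqrt\rho)=\frac{s'}{p_\ell}-3\sqrt{\frac{s'}{2^yp_\ell}}.
\]
Summing over $s<p_\ell\le2^ys'$ with \eqref{e:window} and \eqref{e:dyadic} gives $\sigma(y)\ge(y\log2-O(1))s/L$. Now $\E Y'_{J_1}=2\lambda+O(1)$, and values above $n$ contribute at most $n2^{-n}\E[2^{Y'_{J_1}}]=O(n2^{-n}L^2)=o(1)$ to this mean. As $R_{J_1}=\kappa L-O(\lambda)$, we obtain
\[
 \E\,\Xi(x)\ge2\kappa s\lambda\log2-O(s).
\]
The summands of $\Xi(x)$ are independent and lie in $[0,L^7]$. By Theorem~\ref{thm:chernoff}, the probability that $\Xi(x)\le(1-1/\lambda)\E\,\Xi(x)$ is $\exp(-\Omega(s/\lambda L^7))$. There are only $\exp(O(s/L^8))$ points $x\in\cT_{[J_1]}$, so for some outcome $\Xi(x)\ge2\kappa s\lambda\log2-O(s)$ holds for all of them. Lemmas~\ref{lem:linear} and~\ref{lem:discrete} complete the proof.
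\end{proof}

To obtain separate covers, we use $\cH(j,\ell,k)$ with $j$ so small that we can afford to fill the gaps it leaves one point at a time.

\begin{lemma}\label{lem:lowerpart}
 $M'_\cO(s)\ge\kappa s(L+\lambda)+\Omega\bigl(s\sqrt{\log\log\lambda}\bigr)$.
\end{lemma}
\begin{proof}
Let $J_0:=\pi(\sqrt\lambda)$ and $Q:=|\cT_{[J_0]}|$. Then $Q$ and $2^{J_0}$ are $L^{o(1)}$, and $\Lambda_0:=\log R_{J_0}=\log\log\lambda+O(1)$. Call a hyperplane $H$ a \emph{fibre} if $F(H)=[J_0]$, so that there are $Q$ fibres. We use three supplies of hyperplanes. Each has multiplicity at most~$s$, and no set of fixed coordinates occurs in two of them.

\emph{Complete covers.} For each proper subset $F$ of $[J_0]$, take $\lfloor s/\prod_{i\in F}|T_i|\rfloor$ copies of the partition of $\cT$ according to the coordinates in~$F$. This gives $t_1\ge s(R_{J_0}-1/Q)-2^{J_0}$ partitions. By Lemma~\ref{lem:pack} there are $t_1R_s/R_{J_0}-O(s)$ covers, of total multiplicity at most~$t_1$, that fix only coordinates in $(J_0,s]$. Refine each of their hyperplanes by one of the $t_1$ partitions, using different ones for hyperplanes with the same fixed coordinates. We obtain at least
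\[
 sR_s-\frac{sR_s}{QR_{J_0}}-O(s)
\]
covers of total multiplicity at most~$s$, none of whose hyperplanes fixes all of~$[J_0]$.

\emph{Fibres.} By Lemma~\ref{lem:pack}, any multiset of at most $t_2=sR_s/R_{J_0}-O(s)$ fibres can be cut up, using coordinates in $(J_0,s]$, into a collection of multiplicity at most~$s$.

\emph{Partial covers.} Let $K'$ be a large constant, and consider each $\ell$ for which
\[
 K'<u\le\Lambda_0/3,\qquad\text{where}\quad u:=\log(p_\ell/sL).
\]
Since $p_s=\Theta(sL)$ we have $\ell>s$. Since $2\log2-1>1/3$, we can choose $j\le J_0$ with $(2\log2-1)\log R_j=u+O(1)$. Let $k$ be minimal with $p_\ell2^{-k}\le\kappa sL/4R_j$. By Lemma~\ref{lem:pack}, we can use the coordinates in $(j,\pi(s)]$ to cut $\cH(j,\ell,k)$ into a collection of multiplicity at most~$s$. Each of its hyperplanes has $\ell$ as its last fixed coordinate.

We have $2^k=\Theta(e^uR_j)$, and so $k=2\log R_j+O(1)$. The mean and variance of $Y'_j$ are also $2\log R_j+O(1)$, which is $\Theta(u)$. If $K'$ is large enough, Theorem~\ref{thm:llt} therefore gives $\Prob(Y'_j=k+1)=\Omega(u^{-1/2})$. By Lemma~\ref{lem:linear} with $y=k+1$, some outcome of $\cH(j,\ell,k)$ covers $q_\ell$ whole fibres, where
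\[
 \frac{q_\ell}Q=\Omega\bigl(e^{-u}u^{-1/2}\bigr)=\Omega\Bigl(\frac{sL}{p_\ell\sqrt{\Lambda_0}}\Bigr).
\]
By \eqref{e:window}, $\sum_\ell q_\ell/Q=\Omega(s\sqrt{\Lambda_0})$.

There are $sL^{o(1)}$ values of $\ell$, whereas $t_2=sL^{1-o(1)}$. So we have enough fibres to complete every partial cover by adding the $Q-q_\ell$ that it lacks. We use the rest of our $t_2$ fibres to make further covers, $Q$ at a time. The last two supplies thus yield at least $(t_2+\sum_\ell q_\ell)/Q-1$ covers, and in total we have $sR_s+\Omega(s\sqrt{\Lambda_0})-O(s)$. As $R_s=\kappa(L+\lambda)+O(1)$, the result follows from Lemma~\ref{lem:discrete}.
\end{proof}

\section{The distortion method}\label{sec:dist}

From now on we fix
\[
 J_1:=\pi(s),\qquad J_2:=\pi(sL^6),\qquad R:=R_{J_1}.
\]
Let $\cS_i:=\varprojlim_v\cO/P_i^v$ be the completion of $\cO$ at~$P_i$, put $\cS_{[j]}:=\cS_1\times\dots\times\cS_j$, and write $\mu$ for the uniform (Haar) probability measure on any of these spaces. If $A$ is a coset of $I=\prod_iP_i^{v_i}$, we write $v_i(A):=v_i$ and $F(A):=\{i:v_i>0\}$. Whenever $F(A)\subseteq[j]$, we identify $A$ with the product subset of $\cS_{[j]}$ defined by the same congruences, so that $\mu(A)=1/N(I)$. By the Chinese Remainder Theorem, an $M$-cover of $\cO$ is then an $M$-cover of $\cS_{[J]}$, where $J\ge J_2$ is large enough to include every prime that it uses.

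We need only a simple case of the distortion method of~\cite{BBMST}, in the form for $M$-covers introduced in~\cite{BW}. Given a finite collection $\cA$ of cosets, let $\cB_j:=\{A\in\cA:\max F(A)=j\}$. For $A\in\cB_j$, let $A'$ be the coset obtained by dropping the congruence at~$P_j$, and define
\[
 \beta_j(x):=\sum_{A\in\cB_j}p_j^{-v_j(A)}\indic(x\in A'),\qquad x\in\cS_{[j-1]}.
\]
This is an upper bound for the measure of the set of $x_j$ such that $(x,x_j)$ is covered by~$\cB_j$. We extend a finite measure $\nu$ from $\cS_{[j-1]}$ to $\cS_{[j]}$ as follows. Given~$x$, the coordinate $x_j$ is uniform on the complement of this set if $\beta_j(x)\le\frac12$, and is uniform on $\cS_j$ otherwise. Repeating this up to $j=J$ gives the \emph{extension of $\nu$ along~$\cA$}, which we still call~$\nu$. At each step the conditional density of $x_j$ is at most~$2$, and
\begin{equation}\label{e:stage}
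 \sum_{A\in\cB_j}\nu(A)=\int\beta_j\indic(\beta_j>\tfrac12)\,d\nu.
\end{equation}
Call $\nu$ \emph{tame} if $\nu(A)\le2^{|F(A)|}\mu(A)$ for every coset~$A$. The density bound shows that extensions of tame measures are tame.

\begin{lemma}\label{lem:tail}
 Suppose that $\cA=\cA_1\sqcup\dots\sqcup\cA_n$ has multiplicity at most~$s$. For each $m$, let $\nu_m$ be the extension along $\cA_m$ of a tame measure on $\cS_{[J_2]}$. Then
 \[
  \sum_{m=1}^n\ \sum_{A\in\cA_m,\ F(A)\not\subseteq[J_2]}\nu_m(A)=O(s/L).
 \]
\end{lemma}
\begin{proof}
Apply \eqref{e:stage} to each $\cA_m$, bound the integrand by $2\beta_j^2$, and expand the square. Two cosets meet in the empty set or in a coset of the lcm of their moduli, and there are $2v+1$ pairs of exponents with maximum~$v$. So by tameness, the total contribution of a given $j>J_2$ is at most
\[
 2\sum_{A,B\in\cB_j}\frac{2^{|F(A')\cup F(B')|}\mu(A'\cap B')}{p_j^{v_j(A)+v_j(B)}}
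 \le\frac{2s^2}{(p_j-1)^2}\prod_{i<j}\Bigl(1+2\sum_{v\ge1}\frac{2v+1}{p_i^v}\Bigr)
 =O\Bigl(\frac{s^2R_j^6}{p_j^2}\Bigr),
\]
where $\cB_j$ refers to the whole of~$\cA$. Now sum over $j$ using~\eqref{e:dyadic}.
\end{proof}

\begin{definition}[Full system, $V(u)$]
 A \emph{full system} is a countable multiset $\cF$ consisting of exactly $s$ cosets of each ideal $P_1^{v_1}\cdots P_{J_1}^{v_{J_1}}$. Its \emph{coverage} $C(x)$ is the number of its members that contain $x\in\cS_{[J_1]}$, so that $\int C\,d\mu=sR$. We define the non-increasing function
 \[
  V(u):=\sup_\cF\frac1{sR}\int C\cdot\indic(C>se^u)\,d\mu\in[0,1].
 \]
\end{definition}

\begin{lemma}\label{lem:reduce}
 $\displaystyle M_\cO(s)\le\kappa s\Bigl(L+\int_0^{6\lambda}V(u)\,du\Bigr)+O(s)$.
\end{lemma}
\begin{proof}
Let $\cA$ be an $M$-cover of multiplicity at most~$s$, and let $\nu$ be the extension along $\cA$ of the uniform measure on~$\cS_{[J_1]}$. Then $M\le\sum_{A\in\cA}\nu(A)$. The cosets with $F(A)\subseteq[J_1]$ contribute at most $sR=\kappa sL+O(s)$. Those with $F(A)\not\subseteq[J_2]$ contribute $O(s/L)$, by Lemma~\ref{lem:tail}.

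For $J_1<j\le J_2$ write $\beta_j=\beta_j^0+\beta_j^1$, where $\beta_j^0$ collects the terms with $\sum_{i>J_1}v_i(A)=1$. Then
\[
 \beta_j\indic(\beta_j>\tfrac12)\le\beta_j^0\indic(\beta_j^0>\tfrac14)+2\beta_j^1.
\]
Put $\sigma:=\sum_{J_1<j\le J_2}1/p_j=O(\lambda/L)$. The density bound gives
\[
 \sum_{J_1<j\le J_2}\int\beta_j^1\,d\nu\le sR\sum_{k\ge2}(2\sigma)^k=o(s).
\]
Also, $p_j\beta_j^0$ is bounded above by the coverage of some full system, and so
\[
 \int\beta_j^0\indic(\beta_j^0>\tfrac14)\,d\nu\le\frac{sR}{p_j}V\bigl(\log(p_j/4s)\bigr).
\]
For $0<a<1$, let $u_a$ be the length of the interval $\{u\in[0,6\lambda]:V(u)>a\}$. If $j\le J_2$ and $V(\log(p_j/4s))>a$, then $p_j\le4se^{u_a}$. Hence, by~\eqref{e:window},
\[
 \sum_{J_1<j\le J_2}\frac{V(\log(p_j/4s))}{p_j}\le\int_0^1\frac{u_a+O(1)}L\,da=\frac1L\Bigl(\int_0^{6\lambda}V(u)\,du+O(1)\Bigr).
\]
The lemma follows from \eqref{e:stage}, since $R/L=\kappa+O(1/L)$.
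\end{proof}

\section{The upper bound: predicting residues}\label{sec:predict}

In this section and the next, $\cF$ is a full system with coverage~$C$, and $i$ ranges over~$[J_1]$. All estimates are uniform in~$\cF$. Note that $\sum_i1/p_i=\lambda+O(1)$ and $R=\Theta(e^\lambda)$.

Choose $A\in\cF$ with probability $\mu(A)/sR$, and then choose $X\in A$ uniformly. The exponents $v_i(A)$ are independent, with $\Prob(v_i(A)\ge v)=p_i^{-v}$. The point $X$ has density $C/sR$, and given~$X$, the coset $A$ is uniform among the $C(X)$ members of $\cF$ that contain it. Let $B$ be a second such member, chosen uniformly and independently given~$X$. Then
\begin{equation}\label{e:sym}
 (A,B,X)\text{ and }(B,A,X)\text{ have the same distribution.}
\end{equation}
In these terms, $V(u)$ is the supremum of $\Prob(C(X)>se^u)$ over all~$\cF$. We set
\[
 \delta:=10^{-5},\qquad u_0:=2\lambda\log2,\qquad \cE:=\bigl\{C(X)\ge se^{u_0-\delta\lambda}\bigr\},
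\]
and call an event \emph{negligible} if its probability is $e^{-\Omega(\lambda)}$.

\begin{definition}[Predictor]
 A \emph{predictor} is a sequence of measurable maps $c_i$ with values in $\cO/P_i$, where $c_i$ is a function of the earlier coordinates $x_{<i}=(x_1,\dots,x_{i-1})$ and of a vector $\bff=(f_{i+1},\dots,f_{J_1})$ of later exponents. For $H\in\cF$ and $x\in\cS_{[J_1]}$ let
 \[
  Z(H,x):=\bigl\{i:x_i\equiv c_i(x_{<i},v_{>i}(H))\bmod P_i\bigr\}.
 \]
 Put $\err_i(H,x):=0$ if $v_i(H)=1$ and $i\in Z(H,x)$, and $\err_i(H,x):=v_i(H)$ otherwise. The number of \emph{errors} is $\err(H,x):=\sum_i\err_i(H,x)$.
\end{definition}

Given $A$, the coordinates of $X$ are independent, and those outside $F(A)$ are uniform. So for any predictor,
\begin{equation}\label{e:free}
 \begin{gathered}
 \text{given $A$, the events $\{i\in Z(A,X)\}$ for $i\notin F(A)$}\\
 \text{are independent and have probabilities $1/p_i$.}
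 \end{gathered}
\end{equation}
If all members of $\cF$ contain $0$, we can take $c_i=0$, and then $Z(A,X)$ contains~$F(B)$. Our aim is to prove a weak form of this containment for an arbitrary~$\cF$, on the event~$\cE$.

We shall twice use the following way of building up a weighted coverage one coordinate at a time. Suppose we have positive weights $w_i(H,x)$ that depend only on $x_{\le i}$ and $v_{\ge i}(H)$. For $0\le i\le J_1$ and $\bff=(f_{i+1},\dots,f_{J_1})$, let
\[
 G_i^\bff(x):=\frac1s\sum_Hw_1(H,x)\cdots w_i(H,x),
\]
summed over those $H\in\cF$ with $v_{>i}(H)=\bff$ whose congruences at $P_1,\dots,P_i$ are satisfied by~$x$. Then $G_0^\bff=1$, and $G_i^\bff$ depends only on~$x_{\le i}$. Fix $\bff$ and $x_{<i}$, and put $g_v:=G_{i-1}^{(v,\bff)}(x)$. We have
\begin{equation}\label{e:rec}
 G_i^\bff(x)=\sum_{v\ge0}w_{i,v}(x_i)\,\theta_v(x_i)\,g_v.
\end{equation}
Here $w_{i,v}$ is the value of $w_i$ when $v_{\ge i}(H)=(v,\bff)$, and $\theta_v(x_i)\in[0,1]$ is the proportion of the sum $g_v$ that comes from cosets whose congruence at $P_i$ is satisfied by~$x_i$. Thus $\theta_v$ depends only on $x_i$ modulo~$P_i^v$, and has mean~$p_i^{-v}$. (If $g_v=0$ we take $\theta_v:=p_i^{-v}$. In both applications the $g_v$ have finite moments, and so are almost surely finite.)

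\begin{lemma}\label{lem:predict}
 There is a predictor for which $\cE\cap\{\err(A,X)>30\delta\lambda\}$ is negligible.
\end{lemma}
\begin{proof}
Let $r:=1+\delta$ and $z:=e^{\delta/10}$, and use the weights $w_i:=z^{\err_i}$. Once $c_1,\dots,c_{i-1}$ have been defined, so have the $g_v$ and $\theta_v$ in~\eqref{e:rec}. We let $c_i(x_{<i},\bff)$ be the first residue class, in some fixed order, on which $\theta_1$ is largest. The $p_i$ values of $\theta_1$ sum to~$1$, so $\theta_1\le\frac12$ on every other class.

Let $m_i:=\sup_\bff\|G_i^\bff\|_r$, with norms taken in $L^r(\mu)$. Let $G'$ be the sum of the terms $v=0$ and $v=1$ in~\eqref{e:rec}. It equals $g_0+\theta_1g_1$ on the class $c_i$, and $g_0+z\theta_1g_1$ elsewhere. The function $\psi(b):=(g_0+b)^r-g_0^r$ is convex and vanishes at~$0$. Hence $\psi(\theta g_1)\le\theta\psi(g_1)$ for $\theta\in[0,1]$, and $\psi(z\theta g_1)\le2\theta\psi(zg_1/2)$ for $\theta\in[0,\frac12]$. The average of $(G')^r$ over $x_i$ is therefore at most
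\[
 g_0^r+\frac1{p_i}\max\bigl\{\psi(g_1),\,2\psi(zg_1/2)\bigr\}.
\]
By convexity, $(a+b)^r\le q^{-\delta}a^r+(1-q)^{-\delta}b^r$ for $a,b\ge0$ and $0<q<1$. Taking $q=\frac12$ and $q=2^{-1/2}$ respectively gives
\begin{align*}
 \psi(g_1)&\le(2^\delta-1)g_0^r+2^\delta g_1^r,\\
 2\psi(zg_1/2)&\le2(2^{\delta/2}-1)g_0^r+z^r(2-\sqrt2)^{-\delta}g_1^r.
\end{align*}
The second bound is no larger than the first, because $2(2^{\delta/2}-1)\le2^\delta-1$ and $e^{r/10}<2(2-\sqrt2)$. Thus $\|G'\|_r^r\le(1+(2^r-1)/p_i)\,m_{i-1}^r$.

Since $\theta_v^r\le\theta_v$, the term of \eqref{e:rec} with index $v\ge2$ has norm at most $z^vp_i^{-v/r}m_{i-1}$. These norms sum to $O(p_i^{-3/2})m_{i-1}$. As $\sum_ip_i^{-3/2}=O(1)$, the triangle inequality and induction give $m_{J_1}^r=O(e^{(2^r-1)\lambda})$.

Now $G_{J_1}(x)=\frac1s\sum_{H\ni x}z^{\err(H,x)}\ge C(x)/s$, and $2^r-2\le2\delta\log2+\delta^2$. Hence
\[
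 \E\bigl[(C(X)/s)^\delta z^{\err(A,X)}\bigr]=\frac1R\int(C/s)^\delta G_{J_1}\,d\mu\le\frac{m_{J_1}^r}R=O\bigl(e^{\delta u_0+\delta^2\lambda}\bigr).
\]
On the event in the statement, the random variable on the left exceeds $e^{\delta u_0+2\delta^2\lambda}$. The result follows from Markov's inequality.
\end{proof}

We fix this predictor for the rest of the argument. Next we show that, on~$\cE$, the moduli of $A$ and $B$ have many primes in common.

\begin{lemma}\label{lem:overlap}
 The event $\cE\cap\{|F(A)\cap F(B)|<\lambda/20\}$ is negligible.
\end{lemma}
\begin{proof}
For $H\in\cF$ we have $\Prob(X\in H\mid A)\le\prod_ip_i^{-\max\{0,v_i(H)-v_i(A)\}}$. Therefore
\begin{align*}
 \E\bigl[C(X)e^{-3|F(A)\cap F(B)|}\bigm|A\bigr]
 &=\sum_{H\in\cF}e^{-3|F(A)\cap F(H)|}\,\Prob(X\in H\mid A)\\
 &\le sR\prod_{i\in F(A)}\bigl(1+e^{-3}(v_i(A)+1)\bigr).
\end{align*}
The mean of $(v_i(A)+1)\indic(i\in F(A))$ is $\frac1{p_i-1}+\frac1{p_i}\le\frac3{p_i}$, and $3e^{-3}<0.15$. So the right-hand side has mean $O(se^{1.15\lambda})$. On the event in the statement,
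\[
 C(X)e^{-3|F(A)\cap F(B)|}\ge se^{(2\log2-\delta-0.15)\lambda}\ge se^{1.2\lambda},
\]
and we can apply Markov's inequality again.
\end{proof}

The next lemma is the key step. The idea is that, on~$\cE$, there are so many choices for $B$ that $F(B)$ must look like a uniformly random subset of $Z(B,X)$. So if $F(B)$ contains many elements of $F(A)\cap Z(B,X)$, then it also omits many of them.

\begin{lemma}\label{lem:key}
 The event $\cE\cap\bigl\{|(Z(A,X)\cap F(B))\setminus F(A)|<\lambda/100\bigr\}$ is negligible.
\end{lemma}
\begin{proof}
Let $k:=4000$ and $\eta:=1/(k+1)$, so that $\sum_{v\ge1}\eta^v=1/k$. Condition on~$A$, and define new weights as follows. If $i\in Z(H,x)$ and $v_i(H)\le1$, put
\[
 w_i(H,x):=\begin{cases}
  1/2,&\text{if }i\notin F(A);\\
  1/4,&\text{if }i\in F(A)\text{ and }v_i(H)=0;\\
  3/4,&\text{if }i\in F(A)\text{ and }v_i(H)=1.
 \end{cases}
\]
In all other cases put $w_i(H,x):=\eta^{v_i(H)}$, which is then equal to $\eta^{\err_i(H,x)}$. Let $w:=\prod_iw_i$ and
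\begin{equation}\label{e:G}
 G:=\frac1s\sum_{H\ni X}w(H,X)=\E\bigl[w(B,X)\,C(X)/s\bigm|A,X\bigr].
\end{equation}

We first bound the $k$th moment of~$G$. Consider \eqref{e:rec} with these weights and $x=X$. Let $\chi$ be the indicator that $X_i\equiv c_i(X_{<i},\bff)$, and let $\eps:=\sum_{v\ge1}\eta^v\theta_v\le1/k$. When $\chi=1$ the weights for $v=0$ and $v=1$ sum to~$1$. So in all cases
\[
 G_i^\bff\le\max\{g_0,\chi g_1\}+\sum_{v\ge1}\eta^v\theta_vg_v.
\]
By Jensen's inequality and the bound $(1+\eps)^k\le1+2k\eps\le3$,
\[
 (G_i^\bff)^k\le(1+2k\eps)g_0^k+3\chi g_1^k+3\sum_{v\ge1}\eta^v\theta_vg_v^k.
\]
Let $m_i:=\sup_\bff\E[(G_i^\bff)^k\mid A]$. The last inequality gives $m_i\le9m_{i-1}$ for every~$i$. If $i\notin F(A)$, then $X_i$ is uniform given $A$ and~$X_{<i}$, so each of $k\eps$, $\chi$ and $\theta_v$ (for $v\ge1$) has conditional mean at most~$1/p_i$. In this case $m_i\le(1+8/p_i)m_{i-1}$. Hence
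\[
 \E[G^k]\le\E\bigl[9^{|F(A)|}\bigr]\prod_i\Bigl(1+\frac8{p_i}\Bigr)=O(e^{16\lambda}),
\]
and so the event $G>e^{\lambda/200}$ is negligible.

By \eqref{e:free}, $|Z(A,X)\cup F(A)|$ is a sum of independent Bernoulli random variables with means at most~$2/p_i$. By the usual Chernoff bound for the upper tail, the event $|Z(A,X)|>(2+\delta)\lambda$ is negligible. Using \eqref{e:sym} and Lemmas~\ref{lem:predict} and~\ref{lem:overlap}, we deduce that on~$\cE$, outside a negligible event,
\[
 |Z(B,X)|\le(2+\delta)\lambda,\quad\err(B,X)\le30\delta\lambda,\quad|F(A)\cap F(B)|\ge\frac\lambda{20},\quad G\le e^{\lambda/200}.
\]
Suppose that $\cE$ and these four inequalities hold, and also that
\begin{equation}\label{e:bad}
 |(Z(B,X)\cap F(A))\setminus F(B)|<\lambda/100.
\end{equation}
All but at most $\err(B,X)$ of the indices $i\in F(A)\cap F(B)$ have $w_i(B,X)=3/4$, while by \eqref{e:bad} fewer than $\lambda/100$ indices have $w_i(B,X)=1/4$. Thus
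\[
 w(B,X)\ge\eta^{30\delta\lambda}\,2^{-(2+\delta)\lambda}\,(3/2)^{\lambda/20-30\delta\lambda}\,2^{-\lambda/100}.
\]
We have $\frac1{20}\log\frac32-\frac1{100}\log2>0.013$ and $\delta(1+\log2+30\log\frac3{2\eta})<0.003$. As $\cE$ holds, it follows that $w(B,X)C(X)/s\ge e^{\lambda/100}\ge e^{\lambda/200}G$. By \eqref{e:G} and Markov's inequality, this has probability at most $e^{-\lambda/200}$. So the intersection of $\cE$ with \eqref{e:bad} is negligible. Exchanging $A$ and $B$, as \eqref{e:sym} allows, gives the lemma.
\end{proof}

\section{The upper bound: bounding \texorpdfstring{$V$}{V}}

We can now show that $C(X)$ is rarely within a constant factor of any given value near~$se^{u_0}$. The proof is a discrete integration by parts.

\begin{lemma}\label{lem:anti}
 Let $t\ge se^{u_0-\delta\lambda/2}$, and put $\Phi:=C(X)/(C(X)+t)$ and $g:=\E\Phi$. Then
 \[
  \E[\Phi(1-\Phi)]=O\Bigl(\sqrt{g(1-g)/\lambda}+1/\lambda\Bigr).
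 \]
\end{lemma}
\begin{proof}
Define
\[
 W_i:=\indic(i\notin F(A))\Bigl(\indic(i\in Z(A,X))-\frac1{p_i}\Bigr),\qquad W:=\sum_iW_i.
\]
By \eqref{e:free}, $\E W=0$ and $\E[W^2]=O(\lambda)$. Since $0\le\Phi\le1$ we have $\Var\Phi\le g(1-g)$, and so the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
 \E[\Phi W]=O\bigl(\sqrt{\lambda g(1-g)}\bigr).
\end{equation}

Write $C=C(X)$, and let $C_i$ be the number of $H\in\cF$ with $X\in H$ and $i\notin F(H)$. Then $q_i:=1-C_i/C$ equals $\Prob(i\in F(B)\mid A,X)$, and so has mean~$1/p_i$. The difference
\[
 D_i:=\Phi-\frac{C_i}{C_i+t}=\frac{t(C-C_i)}{(C+t)(C_i+t)}
\]
satisfies $\Phi(1-\Phi)q_i\le D_i\le q_i$. Now $C_i$ does not depend on~$X_i$, whereas $W_i$ has mean zero given $A$ and all the coordinates other than~$X_i$. Hence $\E[\Phi W_i]=\E[D_iW_i]$, and
\begin{align*}
 \E[\Phi W]&\ge\E\Bigl[\Phi(1-\Phi)\sum_{i\in Z(A,X)\setminus F(A)}q_i\Bigr]-\sum_i\frac{\E q_i}{p_i}\\
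 &=\E\Bigl[\Phi(1-\Phi)\,\bigl|(Z(A,X)\cap F(B))\setminus F(A)\bigr|\Bigr]-O(1).
\end{align*}
Outside $\cE$ we have $\Phi\le e^{-\delta\lambda/2}$. So Lemma~\ref{lem:key} gives $\E[\Phi W]\ge\frac\lambda{100}\E[\Phi(1-\Phi)]-O(1)$, and comparison with \eqref{e:cs} finishes the proof.
\end{proof}

This allows us to replace the jump at $t$ by a convex function, to which the following result applies. It is the unweighted case of \cite[Lemma~7.1]{BW}; see also~\cite{DLLY}.

\begin{lemma}\label{lem:convex}
 For any cosets $a_1+I_1,\dots,a_n+I_n$ and any convex function~$f$,
 \[
  \int f\Bigl(\sum_m\indic(x\in a_m+I_m)\Bigr)d\mu(x)\le\int f\Bigl(\sum_m\indic(x\in I_m)\Bigr)d\mu(x).
 \]
\end{lemma}

\begin{lemma}\label{lem:V}
 $\displaystyle\int_0^{6\lambda}V(u)\,du\le2\lambda\log2+O(1)$.
\end{lemma}
\begin{proof}
Let $Y$ be the random variable $\log(C(X)/s)$ for the full system in which every coset contains~$0$. For that system $C(x)=s\prod_i(1+n_i)$, where $n_i$ is the $P_i$-adic valuation of~$x_i$. Hence $Y=\sum_i\log(1+n_i)\ge0$, where the $n_i$ are independent and $\Prob(n_i=v)=(1-1/p_i)^2(1+v)p_i^{-v}$. It follows that $\E Y=u_0+O(1)$ and, uniformly for $|a|\le1$,
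\[
 \E[e^{aY}]=\prod_i\Bigl(1+\frac{2^{1+a}-2}{p_i}+O(p_i^{-2})\Bigr)\le\exp\bigl(au_0+O(a^2\lambda+1)\bigr).
\]
Put $g^*(u):=\E[1/(1+e^{u-Y})]$. For $0\le a\le1$ we have $g^*(u)\le\E[e^{a(Y-u)}]$ and $1-g^*(u)\le\E[e^{a(u-Y)}]$. Taking $a=\lambda^{-1/2}$ gives
\begin{equation}\label{e:gstar}
 g^*(u)=O\bigl(e^{(u_0-u)/\sqrt\lambda}\bigr)\qquad\text{and}\qquad1-g^*(u)=O\bigl(e^{(u-u_0)/\sqrt\lambda}\bigr).
\end{equation}

Now let $\cF$ be any full system, let $u\ge u_0-\delta\lambda/2$, and define $\Phi$ and $g$ as in Lemma~\ref{lem:anti} with $t:=se^u$. We have $g=\frac1{sR}\int f(C)\,d\mu$, where $f(c):=c^2/(c+t)$ is convex and increasing for $c\ge0$. By Lemma~\ref{lem:convex} and monotone convergence, $g\le g^*(u)$.

If $C(X)>t$ then $\Phi>\frac12$, and so $\Phi+2\Phi(1-\Phi)\ge1$. Lemma~\ref{lem:anti} therefore shows that, for a suitable constant~$K$,
\[
 \Prob(C(X)>t)\le h(g)+O(1/\lambda),\qquad\text{where}\quad h(g):=\min\Bigl\{1,\,g+K\sqrt{g(1-g)/\lambda}\Bigr\}.
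\]
The function $h$ is concave on $[0,1]$ and attains its maximum at~$1$, so it is non-decreasing. Thus $h(g)\le h(g^*(u))$, and \eqref{e:gstar} gives
\[
 V(u)\le g^*(u)+O\bigl(\lambda^{-1/2}e^{-|u-u_0|/(2\sqrt\lambda)}+1/\lambda\bigr).
\]
The same bound holds for $u<u_0-\delta\lambda/2$, because there $g^*(u)=1-O(1/\lambda)$. The error term has integral $O(1)$ over $[0,6\lambda]$, and
\[
 \int_0^\infty g^*(u)\,du=\E\log(1+e^Y)\le\E Y+\log2=u_0+O(1).\qedhere
\]
\end{proof}

\section{The upper bound for partitionable covers}\label{sec:part}

This section does not use the previous two. Let $\cA=\cA_1\sqcup\dots\sqcup\cA_M$ have multiplicity at most~$s$, where each $\cA_m$ is a cover. Put
\[
 n:=\lceil10\lambda\rceil,\qquad D:=\lceil\lambda^5\rceil,\qquad y_0:=\lambda^{16},\qquad y_1:=sL\log\lambda.
\]
We call a prime $P_i$, or the coordinate~$i$, \emph{tiny} if $p_i\le y_0$, \emph{small} if $y_0<p_i\le y_1$, and \emph{large} if $y_1<p_i\le sL^6$. By \eqref{e:window}, the sum $\sigma$ of $1/p_i$ over large $i$ is $O(\lambda/L)$.

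Among the $A\in\cA_m$ with $F(A)\subseteq[J_2]$ and $|F(A)|\le n$, we single out two families.
\begin{itemize}
\item $\cA_m^0$ consists of those whose modulus has no large prime factor.
\item $\cA_m^1$ consists of those whose modulus has exactly one large prime factor, counted with multiplicity, and no repeated small prime factor.
\end{itemize}
For a measure $\nu$ and a collection~$\cB$, write $\nu[\cB]:=\sum_{A\in\cB}\nu(A)$. Then
\begin{equation}\label{e:mass}
 \sum_m\mu[\cA_m^0]\le sR(y_1)\qquad\text{and}\qquad\sum_m\mu[\cA_m^1]\le sR(y_1)\sigma=O(s\lambda).
\end{equation}

For each $m$ we run the following process on a uniformly random point $X\in\cS_{[J_2]}$. At time $0$ we reveal all the tiny coordinates, and at each later time we reveal one small coordinate. Let $\mu_t$ be the conditional distribution of $X$ at time~$t$, and define the \emph{load} of an unrevealed coordinate $i$ to be
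\[
 \mu_t\bigl[\{A\in\cA_m^0\cup\cA_m^1:i\in F(A)\}\bigr].
\]
We stop at the first time $t=\tau$ at which one of the following holds:
\begin{itemize}
\item[(a)] $\mu_t[\cA_m^0]\ge1$;
\item[(b)] $\mu_t[\cA_m^1]\ge\lambda$;
\item[(c)] $t=D$;
\item[(d)] every unrevealed small coordinate has load at most $1/(8n)$.
\end{itemize}
If none of these holds, we reveal the first unrevealed small coordinate with load greater than $1/(8n)$. Under $\mu_t$ the unrevealed coordinates are independent and uniform, and $\mu_{\min\{t,\tau\}}(A)$ is a martingale for every coset~$A$.

Let $\cE_m^1$ be the event that (a), (b) or (c) holds at time~$\tau$. Let $\cE_m^2$ be the event that some large coordinate has load greater than $1/8$ at time~$\tau$, and let $\cE_m^3$ be the complement of $\cE_m^1\cup\cE_m^2$. Then
\begin{equation}\label{e:split}
 M\le M_1+M_2+M_3,\qquad\text{where}\quad M_d:=\sum_{m=1}^M\Prob(\cE_m^d).
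\end{equation}
We estimate the three terms in turn.

\begin{lemma}\label{lem:M1}
 $M_1\le sR(y_1)+O(s)+M/L^2$.
\end{lemma}
\begin{proof}
By optional stopping and Markov's inequality, (a) and (b) hold at time $\tau$ with probabilities at most $\mu[\cA_m^0]$ and $\mu[\cA_m^1]/\lambda$. In view of \eqref{e:mass}, it remains to show that $\Prob(\tau=D)\le L^{-2}$. Let
\[
 \Psi_t:=\sum_{A\in\cA_m^0\cup\cA_m^1}\mu_t(A)\,\bigl|\{i\in F(A):i\text{ is unrevealed at time }t\}\bigr|\ge0.
\]
Suppose that $\tau>t$. Then $\Psi_t\le n(1+\lambda)$, as (a) and (b) fail. The expected decrease of $\Psi$ in the next step is the load of the coordinate being revealed, which exceeds $1/(8n)$. So, whatever the history, the expected number of further steps is at most $8n^2(1+\lambda)$. Hence the process continues beyond a further $\lceil16n^2(1+\lambda)\rceil=O(\lambda^3)$ steps with conditional probability at most~$\frac12$. Iterating, $\Prob(\tau=D)\le2^{-\Omega(\lambda^2)}\le L^{-2}$.
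\end{proof}

\begin{lemma}\label{lem:M2}
 $M_2=O(s)$.
\end{lemma}
\begin{proof}
Let $\rho:=R(y_1)/R(y_0)$, and for each large $j$ put $h_j:=p_j/(32\rho)$. As the process runs we shall \emph{mark} some members of~$\cA_m^1$; this has no effect on the process itself. A member is \emph{active} if it is unmarked and is consistent with the coordinates revealed so far. The \emph{class} $(j,F)$ consists of the active members whose large coordinate is~$j$ and whose set of unrevealed small coordinates is~$F$. Each of them has $\mu_t$-measure $p_j^{-1}\prod_{i\in F}p_i^{-1}$, and we note that $\sum_F\prod_{i\in F}p_i^{-1}\le\rho$.

At each time $t\le\tau$, just after revealing, we mark all members of every class $(j,F)$ of size greater than $(1+t/D)h_j$. Let $\Delta_{m,t}$ be the sum of the $\mu_t$-measures of the cosets marked at time~$t$, with $\Delta_{m,t}:=0$ for $t>\tau$. At time $\tau$ the unmarked cosets contribute at most $2h_j\rho/p_j=1/16$ to the load of~$j$. So if $\cE_m^2$ holds, the $\mu_\tau$-measures of the marked cosets sum to more than~$1/16$. By Markov's inequality and optional stopping,
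\[
 M_2\le16\sum_m\sum_{t=0}^D\E\Delta_{m,t}.
\]

First consider $t=0$. Fix $(j,F)$, and let $G_m$ be the size of this class in $\cA_m^1$ before marking, viewed as a function of the tiny coordinates. The modulus of a member is determined by its tiny part. So $\sum_mG_m$ counts the cosets through a point in a collection of multiplicity at most $s$ that uses only tiny primes. Expanding the square as in Lemma~\ref{lem:tail}, we get
\[
 \sum_m\E[G_m^2]\le s^2\prod_{p_i\le y_0}\sum_{v\ge0}\frac{2v+1}{p_i^v}=O\bigl(s^2R(y_0)^3\bigr).
\]
At most $G_m^2/h_j$ members of the class are marked. By \eqref{e:dyadic}, and since $R(y_0)=O(\log\lambda)$,
\[
 \sum_m\E\Delta_{m,0}=O\Bigl(s^2R(y_0)^3\sum_{p_j>y_1}\frac{\rho}{p_jh_j}\Bigr)=O\Bigl(\frac{s^2R(y_0)R(y_1)^2}{y_1L}\Bigr)=O(s).
\]

Now suppose that $\tau>t$ and that coordinate $i$ is revealed next. For $F\not\ni i$, the new class $(j,F)$ has size $a+b$ before marking. Here $a$ is the size of the old class $(j,F)$, and $b$ is the number of members of the old class $(j,F\cup\{i\})$ that are consistent with~$X_i$. Both old classes have size at most $(1+t/D)h_j\le2h_j$. So the new class can be marked only if $a>h_j/D$ and $b>h_j/D$. The second inequality holds for at most $2D$ of the $p_i>y_0$ residues of $X_i$ modulo~$P_i$. The first implies that $a+b\le a+2h_j\le3Da$. Hence the expected number of members marked is at most $6D^2a/y_0$. Each of them has the same measure at time $t+1$ as a member of the old class $(j,F)$ had at time~$t$. Summing over classes and taking expectations gives $\E\Delta_{m,t+1}\le6D^2\mu[\cA_m^1]/y_0$. Finally, by~\eqref{e:mass},
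\[
 \sum_m\sum_{t=1}^D\E\Delta_{m,t}=O(D^3s\lambda/y_0)=O(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:M3}
 $M_3=o(s)$.
\end{lemma}
\begin{proof}
Suppose that $\cE_m^3$ holds, so that (d) holds and (a) fails at time~$\tau$. We apply Theorem~\ref{thm:lll}, under~$\mu_\tau$, to the events $A\in\cA_m^0\cup\cA_m^1$ with $\mu_\tau(A)>0$, taking $z_A:=2\mu_\tau(A)$. Each such $A$ depends on an unrevealed coordinate, because (a) fails and large coordinates are never revealed. In particular $z_A\le\frac14$. The loads of its unrevealed coordinates sum to at most $n\cdot\frac1{8n}+\frac18=\frac14$, and so $\prod_{B\in\Gamma(A)}(1-z_B)\ge\frac12$, as required.

We may therefore condition $\mu_\tau$ on avoiding every member of $\cA_m^0\cup\cA_m^1$. Call the resulting probability measure~$\mu'_\tau$. For an unrevealed coordinate~$i$, the product of $1-z_B$ over those $B$ with $i\in F(B)$ is at least $1$ minus twice the load of~$i$. So Theorem~\ref{thm:lll} shows that every coset $A$ in $\cS_{[J_2]}$ satisfies
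\[
 \mu'_\tau(A)\le\mu_\tau(A)\prod_{i\in F(A)}d_i,\qquad\text{where}\quad
 d_i:=\begin{cases}4/3,&\text{if $i$ is large};\\(1-\frac1{4n})^{-1},&\text{otherwise}.\end{cases}
\]
Define $\nu_m:=\E[\indic(\cE_m^3)\,\mu'_\tau]$. This measure has total mass $\Prob(\cE_m^3)$ and vanishes on every member of $\cA_m^0\cup\cA_m^1$. It satisfies $\nu_m(A)\le\mu(A)\prod_{i\in F(A)}d_i$, and in particular it is tame. Extend it along~$\cA_m$. Since $\cA_m$ is a cover,
\[
 M_3\le\sum_m\nu_m\bigl[\cA_m\setminus(\cA_m^0\cup\cA_m^1)\bigr].
\]

The cosets with $F(A)\not\subseteq[J_2]$ contribute $O(s/L)$, by Lemma~\ref{lem:tail}. Of the others, those with $|F(A)|>n$ contribute at most
\[
 2^{-n}\sum_A4^{|F(A)|}\mu(A)\le2^{-n}s\prod_{i\le J_2}\Bigl(1+\frac4{p_i-1}\Bigr)=O(2^{-n}sL^4)=o(s).
\]
When $|F(A)|\le n$, the product of the $d_i$ over tiny and small $i\in F(A)$ is at most~$4/3$. So the remaining cosets with at least two large prime factors, counted with multiplicity, contribute $O(sR(y_1)\sigma^2)=o(s)$. Those with one large prime factor and a repeated small one contribute $O(sR(y_1)\sigma/y_0)=o(s)$. This accounts for every coset.
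\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:part}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:reduce} and~\ref{lem:V} give $M_\cO(s)\le\kappa s(L+2\lambda\log2)+O(s)$, and Lemma~\ref{lem:lower} gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
Since $\Lambda(s)=\log\log\lambda$, the lower bound is Lemma~\ref{lem:lowerpart}. For the upper bound, take any partitionable $M$-cover of multiplicity at most~$s$. By \eqref{e:split} and Lemmas~\ref{lem:M1}, \ref{lem:M2} and~\ref{lem:M3},
\[
 (1-L^{-2})M\le sR(y_1)+O(s)=\kappa s(L+\lambda+\log\log\lambda)+O(s).
\]
Dividing by $1-L^{-2}$ changes the right-hand side by only $O(s/L)$.
\end{proof}

\end{document}
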